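\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\VCat}{\V\text-\cat{Cat}}
\newcommand{\C}{\mathfrak C}
\newcommand{\X}{\mathfrak X}
\newcommand{\two}{\mathbf 2}
\newcommand{\op}{\mathrm{op}}
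\newcommand{\thg}{{\mathord{\text{--}}}}
\newcommand{\pp}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title{Commutativity up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study how far Gray's tensor product of $2$-categories extends to
  other kinds of enriched category. We show that if the categories
  enriched in a monoidal model category $\V$ themselves form a monoidal
  model category, with the usual unit, then the mapping spaces of $\V$
  are $1$-types; for cartesian bases we prove a converse. Neither
  simplicial categories nor dg categories admit a monoidal model
  structure with the usual weak equivalences, whatever the tensor
  product, the unit and the cofibrations. The common cause is an
  Eckmann--Hilton theorem for Quillen bifunctors.
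\end{abstract}
\maketitle

\section{Introduction}

This article asks what becomes of \emph{commutativity} when equations
are replaced by homotopies. The simplest place to see the question is
the notion of bifunctor. An assignment $T(a,b)$ which is functorial in
$a$ and in $b$ separately is a functor of two variables just when
\begin{equation}\label{eq:square}
  T(a',g) \circ T(f,b) = T(f,b') \circ T(a,g)
\end{equation}
for all $f \colon a \to a'$ and $g \colon b \to b'$. The same condition
makes sense for categories enriched in a symmetric monoidal category
$\V$~\cite{EK}, and Garner and L\'opez Franco~\cite{GLF} have made it the
basis of a general theory of commutativity. Bifunctors are classified by
a \emph{commuting tensor product} $\A \odot \B$, which makes $\VCat$
into a closed monoidal category whose internal homs are the functor
$\V$-categories.

When $\V$ has a homotopy theory, so does $\VCat$, and the two structures
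do not fit together. The commuting tensor product of two copies of the
arrow category is a strictly commuting square, which is typically not
cofibrant; correspondingly, functor $\V$-categories have the wrong
homotopy type. For $\V = \cat{Cat}$ there is a remedy. On
replacing~\eqref{eq:square} by a coherent isomorphism, one obtains the
\emph{Gray tensor product}, which makes $2$-categories into a monoidal
model category~\cite{Lack02,Lack04} and underlies the coherence theorem
for tricategories~\cite{GPS}. Weakened products of this kind are named
in~\cite{GLF} as a next step for the theory of commutativity.

One would like to do the same for any $\V$, by filling the square with a
homotopy. The cases of widest interest are \emph{simplicial
  categories}~\cite{Bergner} and \emph{dg categories}~\cite{Tabuada},
where the lack of such a product has had to be worked around. For
simplicial categories, one passes to quasi-categories in order to form
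functor categories~\cite{HTT}. For dg categories, To\"en~\cite{Toen}
constructs internal homs only in the homotopy category, while
Shoikhet~\cite{Shoikhet} constructs a Gray-like product with a right
adjoint in one of its two variables. The one impossibility theorem of
this kind that we know is due to Bourke and Gurski~\cite{BG15}, who,
following Crans~\cite{Crans}, show that no tensor product makes Lack's
model category of Gray-categories monoidal.

Our objective is to settle the question for a general base. The answer
is that Gray's construction is the last of its kind: \emph{if $\VCat$ is
  a monoidal model category with the usual unit, then the mapping spaces
  of $\V$ are $1$-types}. The hypothesis on the unit is unnecessary if
$\V$ is cartesian or stable. In the cartesian case there is also a
converse, so that we can say exactly which homotopy theories have a
model over which a Gray tensor product exists. For the two leading
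examples we obtain more: \emph{no model structure on simplicial
  categories or on dg categories with the usual weak equivalences is
  monoidal, for any tensor product}. In fact, every Quillen bifunctor on
either category is trivial. Nothing is gained, therefore, by giving up
associativity, symmetry or units, or by changing the cofibrations.

All of this follows from one theorem, which makes no mention of
enrichment. Strict composition of arrows is recorded by the fact that
the categories $[n]$ form a \emph{cocategory}. Tensoring this cocategory
with itself and mapping into some $\B$ produces a double category. If
the tensor product is a Quillen bifunctor, then a part of this double
category models a mapping space, and its squares with trivial boundary
model the double loop space. By the Eckmann--Hilton argument these
squares form a commutative monoid. It follows that the universal covers
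of the mapping space are products of Eilenberg--Mac~Lane spaces. On the
other hand, as soon as the mapping spaces of $\V$ have any homotopy
above degree one, those of $\VCat$ have non-zero Whitehead products.

Two of these ideas are borrowed. The double cocategory is the tool of
Bourke and Gurski~\cite{BG15}; and the fact that strict interchange
forces homotopy types to be linear goes back to Brown and
Higgins~\cite{BH}, and was used by Simpson~\cite{Simpson} to show that
strict $3$-groupoids cannot model the $2$-sphere (see also~\cite{Ara}).
What we add is the passage from an arbitrary Quillen bifunctor to
derived mapping spaces, and from these back to the base $\V$. This
requires no knowledge of what the tensor product looks like.

Some questions remain open. We prove the converse only for cartesian
bases, though we expect it to hold for symmetric monoidal ones. We also
say nothing about products which are closed on at most one side, such as
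those of~\cite{Crans,Shoikhet}, nor about categories with weak
identities.

The paper is arranged as follows. Section~\ref{sec:background} collects
the background and introduces strict intervals.
Section~\ref{sec:general} proves the Eckmann--Hilton theorem, and
Section~\ref{sec:enriched} applies it to enriched categories. The rest
of the paper treats examples: simplicial categories and Gray-categories
in Section~\ref{sec:simplicial}, dg categories in Section~\ref{sec:dg},
symmetric operads in Section~\ref{sec:operads}, and finally, in
Section~\ref{sec:stacks}, categories enriched in stacks, which provide
the converse.

\section{Background on intervals and enrichment}
\label{sec:background}

\subsection{Quillen bifunctors}
Our model categories are complete and cocomplete. A \emph{Quillen
  bifunctor} $\boxtimes \colon \M \times \N \to \P$ is a functor with a
right adjoint in each variable, such that the pushout-product of two
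cofibrations is a cofibration, acyclic if either factor is so. A
\emph{monoidal model category} is a model category with a monoidal
structure whose tensor product is a Quillen bifunctor, such that
tensoring a cofibrant object with a cofibrant replacement of the unit
does not change its weak equivalence class~\cite[\S4.2]{Hovey}.

We write $\Map(A,B)$ for the derived mapping space. It is the mapping
space of the $\infty$-category obtained by inverting the weak
equivalences, and so depends on these alone. A Quillen adjunction
induces an adjunction between these $\infty$-categories~\cite{Hinich}.
We use the following model of $\Map$; see~\cite[\S5.4]{Hovey}
or~\cite[Chapters~16--17]{Hirschhorn}. If $B \in \P$ is fibrant and
$B_\bullet$ is a simplicial resolution of it, then
\begin{equation}\label{eq:h}
  h = \P(\thg, B_\bullet) \colon \P^\op \to \cat{sSet}
\end{equation}
sends colimits to limits and cofibrations to Kan fibrations, and $h(A)$
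models $\Map(A,B)$, naturally in the cofibrant object $A$.

We call a map of spaces an \emph{embedding} if it is a weak equivalence
onto a union of path components. A map $A \to A'$ in a model category is
a \emph{homotopy epimorphism} if $\Map(A',B) \to \Map(A,B)$ is an
embedding for every $B$.

\subsection{Strict intervals}
Cocategories have been studied as intervals in~\cite{Warren,BG15}. We
need a version adapted to a model structure.

\begin{Defn}\label{def:interval}
  A \emph{strict interval} in a model category $\M$ is a cosimplicial
  object $C \colon \Delta \to \M$ such that:
  \begin{enumerate}[(i)]
  \item each Segal map $C^1 +_{C^0} \dots +_{C^0} C^1 \to C^n$ is an
    isomorphism;
  \item $C^0$ is cofibrant, and $C^0 + C^0 \to C^1$ is a cofibration;
  \item $C^1 \to C^0$ is a homotopy epimorphism.
  \end{enumerate}
\end{Defn}

\begin{Ex}
  The categories $[n]$ form a strict interval in $\cat{Cat}$ with its
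  canonical model structure. Here (iii) says that being invertible is a
  property of an arrow. In chain complexes, the cellular chains on a
  line segment divided into $n$ edges form a strict interval; here
  $C^1 \to C^0$ is even a weak equivalence.
\end{Ex}

\begin{Lemma}\label{lem:interval}
  If $C$ is a strict interval, then each $C^n$ is cofibrant and each
  $C^n \to C^0$ is a homotopy epimorphism. Left Quillen functors
  preserve strict intervals.
\end{Lemma}
\begin{proof}
  By (i) and (ii), $C^n$ is an iterated pushout of cofibrant objects
  along cofibrations. So it is cofibrant, and $\Map(C^n,B)$ is an
  iterated homotopy pullback of copies of $\Map(C^1,B)$ over
  $\Map(C^0,B)$. The map $\Map(C^0,B) \to \Map(C^n,B)$ is thus a
  homotopy limit of embeddings, and hence an embedding. A left Quillen
  functor clearly preserves (i) and (ii), and preserves (iii) by
  adjointness.
\end{proof}

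\subsection{Enriched categories}
By a \emph{base} we mean a left proper, combinatorial, symmetric
monoidal model category $(\V,\otimes,I)$ which satisfies the monoid
axiom, has cofibrant unit, and has generating cofibrations and acyclic
cofibrations with cofibrant domains. Examples are simplicial sets, chain
complexes over a commutative ring, symmetric spectra, and $2$-categories
with the Gray tensor product. We write $\V_\infty$ for the symmetric
monoidal $\infty$-category presented by $\V$, and say that $\V$ is
\emph{$1$-truncated} if all its mapping spaces are $1$-types. The
functor $U = \Map(I,\thg)$ from $\V_\infty$ to spaces has a symmetric
monoidal left adjoint $F$.

A $\V$-functor is a \emph{Dwyer--Kan equivalence} if it is a weak
equivalence on each hom-object and is essentially surjective on homotopy
categories. We write $\C$ for the $\infty$-category obtained from
$\VCat$ by inverting these. Let $\I$ be the $\V$-category with one
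object and hom-object $I$, and for $X \in \V$, let $\two_X$ be the free
$\V$-category on objects $0$ and $1$ with $X$ as the hom-object from $0$
to $1$. Thus $\two_\emptyset = \I + \I$. We use the following known
results.

\begin{Prop}\label{prop:known}
  Let $\V$ be a base.
  \begin{enumerate}[(a)]
  \item \cite[Theorem~1.1]{Muro} The Dwyer--Kan equivalences are the
    weak equivalences of a combinatorial model structure on $\VCat$.
    Its cofibrations are generated by $\emptyset \to \I$ and the maps
    $\two_X \to \two_Y$ for $X \to Y$ a generating cofibration of $\V$.
  \item \cite[Theorem~5.8]{Haugseng} $\C$ is equivalent to the
    $\infty$-category of $\V_\infty$-enriched $\infty$-categories, by an
    equivalence which preserves hom-objects.
  \item \cite[\S5.7]{GH} $\C$ has a symmetric monoidal structure
    $\odot$ with unit $\I$, in which the hom-object of $\A \odot \B$
    from $(a,b)$ to $(a',b')$ is $\A(a,a') \otimes \B(b,b')$. Applying
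    $F \dashv U$ to hom-objects gives an adjunction
    $F_\ast \dashv U_\ast$ between $\cat{Cat}_\infty$ and $\C$, with
    $F_\ast[0] \simeq \I$.
  \end{enumerate}
\end{Prop}

We call the model structure in (a) the \emph{standard} one. By (c),
$\Map(\I,\B)$ is the maximal $\infty$-groupoid in $U_\ast \B$, so that
its loop space at $b$ embeds in $\Map(I,\B(b,b))$.

\section{Interchange: the general theory}
\label{sec:general}

In this section we show that a Quillen bifunctor which admits a strict
interval in each of its variables can produce only the following kind of
homotopy type.

\begin{Defn}
  A space is \emph{linear} if the universal cover of each of its path
  components is weakly equivalent to a product of Eilenberg--Mac~Lane
  spaces.
\end{Defn}

In a linear space, all Whitehead products $\pi_2 \times \pi_2 \to \pi_3$
vanish. So, for example, $S^2$ is not linear.

\subsection{Categories in simplicial sets}
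We identify a category internal to $\cat{sSet}$ with its nerve
$Y_\bullet$, and write $|Y|$ for the diagonal. We call such a category
\emph{homotopically constant} if $Y_0$ is a Kan complex, the
source--target map $Y_1 \to Y_0 \times Y_0$ is a Kan fibration, and the
identities map $Y_0 \to Y_1$ is a weak equivalence. In this case each
$Y_n$ is an iterated homotopy pullback, so that $Y_0 \to Y_n$ and
$Y_0 \to |Y|$ are weak equivalences.

\begin{Lemma}\label{lem:loop}
  Let $Y$ be a homotopically constant category, $y$ a vertex of $Y_0$,
  and $G$ the simplicial monoid of endomorphisms of $y$. Then $\pi_0 G$
  is a group, and the inclusion $BG \to |Y|$ is a weak equivalence onto
  the component of $y$.
\end{Lemma}
\begin{proof}
  Each vertex map $Y_n \to Y_0^{n+1}$ is a base change of
  $Y_1^n \to Y_0^{2n}$, and so a Kan fibration; its fibre over
  $(y,\dots,y)$ is $G^n$. Consider the map
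  $Y_2 \to Y_1 \times_{Y_0} Y_1$ which sends a composable pair $(f,g)$
  to the pair $(f,gf)$ with a common source. It is a map of Kan
  fibrations over $Y_0^3$, and it is a weak equivalence, as both sides
  are weakly equivalent to $Y_0$. So on fibres $(f,g) \mapsto (f,gf)$ is
  a weak equivalence $G^2 \to G^2$, whence $\pi_0 G$ is a group.

  Now factor $y$ as a weak equivalence $\Delta^0 \to P$ followed by a
  Kan fibration $P \to Y_0$, and put
  \[
    Z_n = Y_n \times_{Y_0^{n+1}} P^{n+1} \qquad \text{and} \qquad
    K_n = Y_0 \times_{Y_0^{n+1}} P^{n+1}.
  \]
  The map $G^n \to Z_n$ is the pullback of $\Delta^0 \to P^{n+1}$ along
  a fibration, and the map $K_n \to Z_n$ is the pullback of
  $Y_0 \to Y_n$ along a fibration. Both are therefore weak equivalences,
  and they are natural in $n$ and lie over $Y_n$. So it suffices to show
  that $|K| \to Y_0$ is a weak equivalence onto the component of $y$.
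  But in each simplicial degree, $K$ is the nerve of the kernel
  equivalence relation of $P \to Y_0$. Thus $|K|$ is weakly equivalent
  to the image of this map, which is the component of $y$.
\end{proof}

\subsection{The Eckmann--Hilton theorem}
We can now prove the result on which the rest of the paper depends.

\begin{Thm}\label{thm:EH}
  Let $\boxtimes \colon \M \times \N \to \P$ be a Quillen bifunctor, and
  let $C$ and $D$ be strict intervals in $\M$ and $\N$. Then
  $\Map(C^0 \boxtimes D^0, B)$ is linear for every $B \in \P$.
\end{Thm}
\begin{proof}
  We may suppose that $B$ is fibrant. With $h$ as in~\eqref{eq:h}, put
  \[
    X_{mn} = h(C^m \boxtimes D^n).
  \]
  Each $X_{mn}$ is a Kan complex, and we must show that $X_{00}$ is
  linear. As $\boxtimes$ preserves colimits in each variable, $X$
  satisfies the strict Segal condition in each variable; that is, it is
  a double category in $\cat{sSet}$. We refer to the $m$- and
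  $n$-directions as horizontal and vertical. By the pushout-product
  axiom, the following are Kan fibrations:
  \begin{equation}\label{eq:fibs}
    \begin{gathered}
      X_{1n} \to X_{0n} \times X_{0n}, \qquad
      X_{m1} \to X_{m0} \times X_{m0}, \\
      X_{11} \to (X_{10} \times X_{10}) \times_{X_{00}^4}
      (X_{01} \times X_{01}).
    \end{gathered}
  \end{equation}

  We first cut $X$ down to a part which sees only $X_{00}$. Applying
  Lemma~\ref{lem:interval} to the left Quillen functors
  $(\thg) \boxtimes D^n$ and $C^0 \boxtimes (\thg)$, we see that the
  degeneracy $X_{00} \to X_{0n} \to X_{mn}$ is an embedding. Let
  $Y_{mn} \subseteq X_{mn}$ be the union of the components that it
  meets. These form a bisimplicial subobject $Y$ of $X$, each
  $X_{00} \to Y_{mn}$ is a weak equivalence, and the
  maps~\eqref{eq:fibs} remain Kan fibrations with $Y$ in place of $X$.
  Moreover $Y$ is again a double category. Indeed, the Segal map
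  \[
    Y_{mn} \to Y_{1n} \times_{Y_{0n}} \dots \times_{Y_{0n}} Y_{1n}
  \]
  is an inclusion between unions of components of $X_{mn}$. Its codomain
  is a homotopy pullback, and so receives a weak equivalence from
  $X_{00}$; hence the inclusion is an equality. The same argument
  applies vertically. In particular, each $Y_{\bullet n}$ is a
  homotopically constant category, and $X_{00} \to |Y|$ is a weak
  equivalence, where $|Y|$ is now the total diagonal.

  Fix a vertex $x$ of $X_{00}$, and write $x$ also for its image in each
  $Y_{mn}$. Let $G_n$ be the endomorphism monoid of $x$ in the category
  $Y_{\bullet n}$; that is, the fibre of
  $Y_{1n} \to Y_{0n} \times Y_{0n}$ over $(x,x)$. This is functorial in
  $n$, so that $\Gamma = |G_\bullet|$ is a simplicial monoid under
  horizontal composition. Applying Lemma~\ref{lem:loop} for each $n$ and
  taking diagonals, we find that
  \begin{equation}\label{eq:first}
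    B\Gamma \to |Y| \text{ is a weak equivalence onto the component of } x.
  \end{equation}

  Next, $G_\bullet$ is a category under vertical composition, and it too
  is homotopically constant. For $G_0$ is a fibre of a Kan fibration;
  the map $G_1 \to G_0 \times G_0$ is a base change of the last
  fibration in~\eqref{eq:fibs}; and $G_0 \to G_1$ is the map on fibres
  induced by the weak equivalences $Y_{10} \to Y_{11}$ and
  $Y_{00}^2 \to Y_{01}^2$. It follows that $G_0 \to \Gamma$ is a weak
  equivalence of monoids, so that $\pi_0\Gamma$ is a group by
  Lemma~\ref{lem:loop}.

  Let $H$ be the endomorphism monoid of $x$ in $G_\bullet$. It consists
  of the squares of $Y$ whose four sides are identities at $x$. So $H$
  is closed under horizontal as well as vertical composition; these have
  a common unit and satisfy the interchange law. By the Eckmann--Hilton
  argument they coincide and are commutative. Thus $BH$ is a commutative
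  simplicial monoid, and the inclusion $BH \to \Gamma$ is a
  homomorphism. By Lemma~\ref{lem:loop} applied to $G_\bullet$, it is a
  weak equivalence onto the identity component.

  Since $\pi_0 \Gamma$ is a group, $\pi_k B\Gamma \cong \pi_{k-1}\Gamma$,
  and likewise for the connected monoid $BH$. So $B(BH)$ is simply
  connected, and $B(BH) \to B\Gamma$ is an isomorphism on $\pi_k$ for
  $k \geqslant 2$. By~\eqref{eq:first}, $B(BH)$ is therefore weakly
  equivalent to the universal cover of $X_{00}$ at $x$. It is a
  connected commutative simplicial monoid, and any such is weakly
  equivalent to a product of Eilenberg--Mac~Lane
  spaces~\cite[Corollary~4K.7]{Hatcher}.
\end{proof}

\begin{Cor}
  If a monoidal model category contains a strict interval $C$ with $C^0$
  weakly equivalent to the unit, then all of its mapping spaces are
  linear.
\end{Cor}
\begin{proof}
  For $A$ cofibrant and $B$ fibrant, we have
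  $\Map(A,B) \simeq \Map(C^0 \boxtimes C^0, [A,B])$, where $[A,\thg]$ is
  right adjoint to $(\thg) \boxtimes A$.
\end{proof}

The example of chain complexes shows that no bound can be placed on the
degrees of the Eilenberg--Mac~Lane spaces that occur. In the enriched
case, by contrast, linearity will force a bound.

\section{Interchange: the enriched case}
\label{sec:enriched}

Throughout this section, $\V$ is a base.

\subsection{The standard interval}
Let $[n]_\V$ be the free $\V$-category on the category $[n]$; thus
$[0]_\V = \I$ and $[1]_\V = \two_I$.

\begin{Defn}
  A model structure on $\VCat$ is \emph{admissible} if its weak
  equivalences are the Dwyer--Kan equivalences, and if
  $\emptyset \to \I$ and $\I + \I \to \two_I$ are cofibrations.
\end{Defn}

The standard model structure is admissible, since $I$ is cofibrant.
Often the condition on cofibrations is automatic.

\begin{Lemma}\label{lem:auto}
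  Suppose that each weak equivalence of $\V$ with codomain $I$ has a
  section. Then every model structure on $\VCat$ whose weak equivalences
  are the Dwyer--Kan equivalences is admissible.
\end{Lemma}
\begin{proof}
  Factor $\I + \I \to \two_I$ as a cofibration $\I + \I \to \A$, picking
  out objects $a$ and $b$, followed by a Dwyer--Kan equivalence $p$. A
  section of the weak equivalence $\A(a,b) \to I$ defines a section of
  $p$ under $\I + \I$. So $\I + \I \to \two_I$ is a retract of a
  cofibration. Similarly, a cofibrant replacement of $\I$ has an object,
  and so has $\I$ as a retract.
\end{proof}

\begin{Lemma}\label{lem:standard}
  The $\V$-categories $[n]_\V$ form a strict interval for every
  admissible model structure.
\end{Lemma}
\begin{proof}
  Condition (i) of Definition~\ref{def:interval} holds because
  $(\thg)_\V$ is a left adjoint, and (ii) holds by assumption. Condition
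  (iii) is a statement about $\C$. The generating arrow of $[1]_\V$ is
  classified by a map $F_\ast[1] \to [1]_\V$, which is essentially
  surjective and an equivalence on hom-objects, and so is an
  equivalence. It identifies $[1]_\V \to [0]_\V$ with the image under
  $F_\ast$ of $[1] \to [0]$, since both classify the identity arrow of
  $\I$. Now $[1] \to [0]$ is an epimorphism in $\cat{Cat}_\infty$, as it
  is the localization of $[1]$ at its arrow; and the left adjoint
  $F_\ast$ preserves epimorphisms.
\end{proof}

\subsection{Whitehead products}
We now work out what the conclusion of Theorem~\ref{thm:EH} says about
the base. Let $S = S^2 \vee S^2$, let $w \colon S^3 \to S$ be the
Whitehead product of the two inclusions, and let
$e \colon S^2 \to \Omega S^3$ be the adjoint of the identity. We need
two classical facts. By Hilton's theorem~\cite{Hilton}, the map
$\Omega w \colon \Omega S^3 \to \Omega S$ has a retraction up to
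homotopy. And $\Omega S^3$ is obtained, up to homotopy, by attaching
cells of dimension at least $4$ to $S^2$ along
$e$~\cite[\S4.J]{Hatcher}.

\begin{Defn}
  An object $E \in \V_\infty$ is \emph{thin} if $\Map(E,Y)$ is a
  $1$-type for every $Y \in \V_\infty$.
\end{Defn}

Retracts of thin objects are thin. Since
$\Map(X,Y) \simeq \Map(I,[X,Y])$, the base $\V$ is $1$-truncated just
when $I$ is thin.

\begin{Lemma}\label{lem:thin}
  Let $E \in \V_\infty$. Suppose that, for each $Y \in \V_\infty$, every
  map $\Omega S^3 \to \Map(E,Y)$ is null-homotopic on precomposition
  with $e$. Then $E$ is thin.
\end{Lemma}
\begin{proof}
  The class of spaces $Z$ of the form $\Map(E,Y)$ is closed under
  $Z \mapsto Z^K$ for any space $K$, since $\V_\infty$ has cotensors.
  Let $Z$ be in this class and let $\gamma \colon S^3 \to Z$ be a based
  map. By hypothesis, the composite
  \[
    S^2 \xrightarrow{\ e\ } \Omega S^3 \xrightarrow{\Omega\gamma}
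    \Omega Z \longrightarrow Z^{S^1}
  \]
  is null-homotopic. The last map is injective on $\pi_2$, because the
  evaluation $Z^{S^1} \to Z$ has a section. So $\Omega\gamma \circ e$ is
  null-homotopic, and hence so is its adjoint $\gamma$. Thus
  $\pi_3 Z = 0$ at every base point. Applying this to $Z^{S^k}$, whose
  third homotopy group at a constant map has $\pi_{3+k}Z$ as a summand,
  we find that $Z$ is a $2$-type. Consequently every map $S^2 \to Z$
  extends along $e$, and so is null-homotopic by hypothesis.
\end{proof}

\begin{Prop}\label{prop:whitehead}
  Let $\W \in \C$. Suppose that each $\B \in \C$ admits a map
  $\B \to \B'$ which is an equivalence on hom-objects, and for which all
  Whitehead products $\pi_2 \times \pi_2 \to \pi_3$ vanish in
  $\Map(\W,\B')$. Then $\W(a,a)$ is thin for every object $a$ of $\W$.
\end{Prop}
\begin{proof}
  Write $E = \W(a,a)$ and $G = \Omega S$. Regard $S$ as an
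  $\infty$-groupoid, put $\B = \W \odot F_\ast S$, and choose
  $\B \to \B'$ as in the statement. Consider the composite
  \[
    S \longrightarrow \Map(\I, F_\ast S)
    \xrightarrow{\W \odot (\thg)} \Map(\W, \B)
    \longrightarrow \Map(\W, \B')
    \xrightarrow{\ a^\ast\ } \Map(\I, \B'),
  \]
  whose first map comes from the unit of $F_\ast \dashv U_\ast$. As it
  factors through $\Map(\W,\B')$, it kills $w$. On the other hand, it is
  the map induced by
  $a \odot 1 \colon F_\ast S \to \W \odot F_\ast S$ followed by
  $\B \to \B'$. On looping it, and embedding the loop space of
  $\Map(\I,\B')$ in the endomorphism space of its base point, we
  therefore obtain the map
  \[
    G \longrightarrow \Map(I, FG) \longrightarrow \Map(I, E \otimes FG)
  \]
  given by the unit of $F \dashv U$ and the identity $I \to E$ of $a$.
  So this map kills $\Omega w \circ e \colon S^2 \to G$.

  Tensoring with $E$ and composing with the multiplication
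  $E \otimes E \to E$ gives a map
  $\Map(I, E \otimes FG) \to \Map(E, E \otimes FG)$. Its composite with
  the preceding one is the unit $\eta \colon G \to \Map(E,E \otimes FG)$
  of the adjunction $E \otimes F(\thg) \dashv \Map(E,\thg)$. Thus $\eta$
  kills $\Omega w \circ e$. Every map $G \to \Map(E,Y)$ factors through
  $\eta$, and so does the same. Finally, every map
  $\Omega S^3 \to \Map(E,Y)$ extends along $\Omega w$ by Hilton's
  theorem, and therefore kills $e$. The result follows from
  Lemma~\ref{lem:thin}.
\end{proof}

\subsection{Stable bases}
When $\V$ is stable, thinness is very restrictive. If $E$ is thin, then
$\pi_0\Map(E,E) \cong \pi_2 \Map(E,\Sigma^2 E) = 0$, so that
$E \simeq 0$. We call an object $a$ of a $\V$-category $\A$ \emph{null}
if $\A(a,a) \simeq 0$, or equivalently, if the identity of $a$ is zero
in $\Ho\V$. We call $\A$ null if all its objects are so.

\begin{Lemma}\label{lem:null}
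  Let $\V$ be stable, and let $\C' \subseteq \C$ be a reflective
  subcategory whose reflection preserves null $\V$-categories. If
  $L \colon \C \to \C'$ preserves colimits and $L\I$ is null, then $L\A$
  is null for every $\A$.
\end{Lemma}
\begin{proof}
  Null objects are preserved by $\V$-functors and by equivalence of
  objects. A colimit in $\C$ can be computed as a strict colimit of a
  weakly equivalent diagram, and $\ob \colon \VCat \to \cat{Set}$
  preserves strict colimits. So null $\V$-categories are closed under
  colimits in $\C$; and a pushout $\A +_{\B} \A'$ is null whenever $\A$
  and $\A'$ are, whatever $\B$ may be. The same then holds in $\C'$.

  In particular $L(\I + \I)$ is null. Any cofibrant $X \in \V$ is weakly
  equivalent to a suspension $\Sigma X'$. Since $X \mapsto \two_X$ is
  left Quillen from $\V$ to $\V$-categories under $\I + \I$, it follows
  that $\two_X$ is the pushout in $\C$ of
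  $\I + \I \leftarrow \two_{X'} \to \I + \I$. Hence $L\two_X$ is null.
  By Proposition~\ref{prop:known}(a), every object of $\C$ is built by
  colimits from $\I$ and these $\two_X$.
\end{proof}

\subsection{The obstruction}
Putting the preceding results together, we obtain our main theorem.

\begin{Thm}\label{thm:main}
  Let $\V$ be a base, let $\VCat$ be given an admissible model
  structure, and let $\boxtimes \colon \VCat \times \VCat \to \VCat$ be
  a Quillen bifunctor.
  \begin{enumerate}[(a)]
  \item If $\I \boxtimes \I$ is weakly equivalent to $\I$, then $\V$ is
    $1$-truncated.
  \item If $I$ is terminal and $\V$ is not $1$-truncated, then
    $\A \boxtimes \B = \emptyset$ for all $\A$ and $\B$.
  \item If $\V$ is stable, then $\A \boxtimes \B$ is null for all
    cofibrant $\A$ and $\B$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Put $\W = \I \boxtimes \I$. By Lemma~\ref{lem:standard} and
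  Theorem~\ref{thm:EH}, every $\Map(\W,\B)$ is linear. So by
  Proposition~\ref{prop:whitehead}, every $\W(a,a)$ is thin. This gives
  (a) at once.

  For (b), if $\W$ had an object $a$, then $I$ would be a retract of
  $\W(a,a)$, and hence thin. So $\W = \emptyset$. As $\I$ is terminal in
  $\VCat$, each $\A \boxtimes \B$ maps to $\W$, and so has no objects.

  For (c), we have that $\W$ is null. Lemma~\ref{lem:null}, applied with
  $\C' = \C$ to the derived functor of $(\thg) \boxtimes \I$, shows that
  $\A \boxtimes \I$ is null for each cofibrant $\A$. Applying it again
  to the derived functor of $\A \boxtimes (\thg)$ gives the result.
\end{proof}

\begin{Cor}\label{cor:monoidal}
  Suppose that $\VCat$, with some admissible model structure and some
  tensor product, is a monoidal model category. If its unit is weakly
  equivalent to $\I$, or if $I$ is terminal, or if $\V$ is stable, then
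  $\V$ is $1$-truncated.
\end{Cor}
\begin{proof}
  Let $Q$ be a cofibrant replacement of the unit, so that
  $Q \boxtimes \I \simeq \I$. In the first case
  $\I \boxtimes \I \simeq \I$, and (a) applies. In the second,
  $Q \boxtimes \I$ is non-empty, and (b) applies. In the third, $\I$ is
  null by (c), so that $I \simeq 0$ and all mapping spaces of $\V$ are
  contractible.
\end{proof}

\section{Example: simplicial categories}
\label{sec:simplicial}

\subsection{Simplicial categories}
Let $\V$ be simplicial sets with the Kan--Quillen model structure. The
standard model structure on $\VCat$ is then that of
Bergner~\cite{Bergner}. The unit of $\V$ is terminal, and $\V$ is not
$1$-truncated. Since a weakly contractible simplicial set has a vertex,
Lemma~\ref{lem:auto} applies, and Theorem~\ref{thm:main}(b) gives:

\begin{Cor}\label{cor:scat}
  Give the category of simplicial categories any model structure whose
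  weak equivalences are the Dwyer--Kan equivalences. Then its only
  Quillen bifunctor is the one constant at $\emptyset$. In particular,
  it is not a monoidal model category for any tensor product.
\end{Cor}

In this case the obstruction is easy to see directly. If $\B$ is the
Kan loop group of $S^2$, seen as a simplicial category with one object,
then $\Map(\I,\B) \simeq S^2$; and this is a retract of $\Map(\W,\B)$
for every non-empty $\W$.

\begin{Rk}
  The cartesian product of simplicial categories is closed, and even
  preserves Dwyer--Kan equivalences. So the pushout-product axiom is
  essential to this result. Strictness of composition is essential too:
  quasi-categories present the same homotopy theory and form a cartesian
  model category, but there the Segal maps of $\Delta^\bullet$ are only
  weak equivalences.
\end{Rk}

\subsection{Gray-categories}
Now let $\V$ be the category of $2$-categories, with the Gray tensor
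product and the model structure of~\cite{Lack02,Lack04}. Its unit is
terminal, and a $2$-category biequivalent to the unit has an object. It
is not $1$-truncated, since mapping from the unit to the one-object,
one-arrow $2$-category with $2$-cells $\mathbb Z$ gives a space with
$\pi_2 = \mathbb Z$. So we have:

\begin{Cor}
  Give the category of Gray-categories any model structure whose weak
  equivalences are the triequivalences. Then its only Quillen bifunctor
  is the one constant at $\emptyset$.
\end{Cor}

This contains the theorem of Bourke and Gurski~\cite{BG15} that the
model structure of~\cite{Lack11} is not monoidal for any tensor product.
Theorem~\ref{thm:main} shows further that the difficulty does not lie in
the choice of strict $2$-categories as a starting point. It arises over
every base with terminal unit that models weak $2$-categories, or any
higher kind of category.

\section{Example: dg categories}
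\label{sec:dg}

\subsection{Quasi-equivalences}
Let $R$ be a non-zero commutative ring, and let $\V$ be the category of
unbounded chain complexes of $R$-modules with the projective model
structure. The Dwyer--Kan equivalences are the quasi-equivalences of dg
categories, and the standard model structure is that of
Tabuada~\cite{Tabuada}. A dg category is null when all of its
hom-complexes are acyclic. Any quasi-isomorphism $X \to R$ has a
section, since some $0$-cycle of $X$ maps to $1$. So by
Lemma~\ref{lem:auto}, Theorem~\ref{thm:main}(c) and
Corollary~\ref{cor:monoidal}:

\begin{Cor}\label{cor:dg}
  Give the category of dg categories over $R$ any model structure whose
  weak equivalences are the quasi-equivalences. Then each Quillen
  bifunctor on it sends pairs of cofibrant objects to null dg
  categories. In particular, it is not a monoidal model category for any
  tensor product.
\end{Cor}

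Taking $\V$ to be symmetric spectra, we obtain the same conclusion for
spectral categories with their standard model structure.

\begin{Rk}
  Over a field, Shoikhet's twisted tensor product~\cite{Shoikhet} has
  the homotopy type of the derived tensor product on cofibrant dg
  categories. It has a right adjoint in one variable, given by dg
  functors and coherent natural transformations.
  Corollary~\ref{cor:dg} shows that no variant of it can be a Quillen
  bifunctor.
\end{Rk}

\subsection{Morita equivalences}
One might hope to do better by inverting more maps. The \emph{Morita}
model structure~\cite{TabuadaMorita} is the left Bousfield localization
of the standard one at the dg functors which induce equivalences of
derived categories.

\begin{Prop}
  Each Quillen bifunctor on the Morita model category of dg categories
  over $R$ sends pairs of cofibrant objects to null dg categories. In
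  particular, this model category is not monoidal for any tensor
  product.
\end{Prop}
\begin{proof}
  By Lemmas~\ref{lem:interval} and~\ref{lem:standard}, the dg categories
  $[n]_\V$ form a strict interval for the Morita model structure. Let
  $\W = \I \boxtimes \I$. For any $\B$, a Morita fibrant replacement
  $\B \to \B'$ is a quasi-isomorphism on hom-complexes, and the space
  $\Map(\W,\B')$ in $\C$ is the Morita mapping space from $\W$ to $\B$.
  This is linear by Theorem~\ref{thm:EH}, so that $\W$ is null by
  Proposition~\ref{prop:whitehead}. A dg category is null just when its
  derived category is zero, and so nullity is Morita invariant. We may
  therefore apply Lemma~\ref{lem:null} twice, as in the proof of
  Theorem~\ref{thm:main}(c), with $\C'$ the Morita localization of $\C$.
  The last clause follows as $\I$ is not null.
\end{proof}

\section{Example: symmetric operads}
\label{sec:operads}

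Another leading instance of the commuting tensor product in~\cite{GLF}
is the Boardman--Vogt tensor product of symmetric operads. Coloured
simplicial operads carry a model structure~\cite{CM}, with which this
product is known not to be compatible. We now show that neither can be
adjusted to fit the other. Write $j$ for the functor which views a
simplicial category as an operad with only unary operations; the unit of
the Boardman--Vogt product is $j\I$.

\begin{Prop}
  Give the category of coloured simplicial operads any model structure
  with the weak equivalences of~\cite{CM}. Then it admits no Quillen
  bifunctor $\boxtimes$ with $j\I \boxtimes j\I \simeq j\I$.
\end{Prop}
\begin{proof}
  The functor $j$ has a right adjoint $j^\ast$, which extracts the unary
  operations. Both functors preserve weak equivalences, and
  $j^\ast j = 1$. So they induce an adjunction of $\infty$-categories
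  with fully faithful left adjoint. It follows that the operads $j[n]$
  satisfy (i) and (iii) of Definition~\ref{def:interval}. An operad
  which maps to $j[0]$ or $j[1]$ has only unary operations, and so the
  proof of Lemma~\ref{lem:auto} gives (ii). If $\boxtimes$ existed, then
  by Theorem~\ref{thm:EH} each space
  $\Map(j\I, j\B) \simeq \Map(\I,\B)$ would be linear. But we saw in
  Section~\ref{sec:simplicial} that this space may be $S^2$.
\end{proof}

\section{Example: categories enriched in stacks}
\label{sec:stacks}

In our last example the obstruction vanishes, and a Gray tensor product
does exist. This will show that the bound in
Corollary~\ref{cor:monoidal} is exact.

\subsection{The pointwise Gray tensor product}
We recall what we need about the Gray tensor product, which in this
section we write as $\otimes$; see~\cite{GPS,BG17}. It is a symmetric
monoidal closed structure on $2$-categories whose unit is terminal. The
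projection $\A \otimes \B \to \A \times \B$ is the identity on objects
and an equivalence on hom-categories. The underlying category of
$\A \otimes \B$ is the ``funny'' product of the underlying categories,
in which~\eqref{eq:square} is not imposed. It follows that $\otimes$
restricts to $\cat{Gpd}$-categories, where it still preserves colimits
in each variable.

Let $\mathbb A$ be a small category. Give $[\mathbb A^\op, \cat{Gpd}]$
the injective model structure, whose weak equivalences are the pointwise
equivalences and whose cofibrations are the maps pointwise injective on
objects. Let $\V$ be a left Bousfield localization of this at a set of
maps, and suppose that the weak equivalences of $\V$ are closed under
finite products. The model category of stacks on a site is an example.
Since every object is cofibrant, $\V$ is a base under the cartesian
product.

A $\V$-category is the same thing as a presheaf of
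$\cat{Gpd}$-categories on $\mathbb A$ with a constant set of objects,
and colimits of $\V$-categories are computed pointwise. So the pointwise
Gray tensor product is a symmetric monoidal structure on $\VCat$, with
unit $\I$, which preserves colimits in each variable. It is closed since
$\VCat$ is locally presentable~\cite{KL}.

\begin{Prop}\label{prop:stacks}
  With this tensor product and the standard model structure, $\VCat$ is
  a symmetric monoidal model category.
\end{Prop}
\begin{proof}
  The projection $\A \otimes \B \to \A \times \B$ is a Dwyer--Kan
  equivalence, and such equivalences are closed under products. Hence
  $\otimes$ preserves Dwyer--Kan equivalences in each variable. The unit
  is cofibrant, so it remains to check the pushout-product axiom. We
  write $\pp$ for pushout-products.

  For cofibrations, it suffices to consider generating ones. The
  pushout-product of $\emptyset \to \I$ with any map is that map. For
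  the remaining case, let $k \colon 1 + 1 \to J$ be the inclusion of the
  objects into the free-standing isomorphism, seen as a constant
  presheaf. The $\V$-category $\two_X \otimes \two_Y$ is a square. Its
  hom-objects along the sides are $X$ and $Y$, its hom-object along the
  diagonal is $X \times Y \times J$, and the two compositions are given
  by $X \times Y \times k$. Thus a $\V$-functor out of it consists of
  four objects, maps from $X$ and $Y$ to the hom-objects along the
  sides, and an extension of the two composites to
  $X \times Y \times J$. Given cofibrations $i$ and $i'$ of $\V$, a
  lifting problem for $\two_i \pp \two_{i'}$ against a $\V$-functor $p$
  therefore amounts to a lifting problem for the pushout-product of $i$,
  $i'$ and $k$ against the action of $p$ on one hom-object. This
  pushout-product is a cofibration in $\V$, and an acyclic fibration $p$
  acts by acyclic fibrations on hom-objects. So $\two_i \pp \two_{i'}$
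  is a cofibration.

  Now let $f$ be an acyclic cofibration and $g \colon \B \to \B'$ a
  generating cofibration. Since $\B$ is cofibrant, $f \otimes \B$ is a
  cofibration by what we have just shown, and it is a weak equivalence.
  So its pushout is a weak equivalence. The composite of this pushout
  with $f \pp g$ is the weak equivalence $f \otimes \B'$, whence the
  cofibration $f \pp g$ is acyclic. The class of $g$ for which this
  holds is saturated, and so contains all cofibrations.
\end{proof}

\subsection{The dichotomy for cartesian bases}
We conclude by combining this with the obstruction of
Section~\ref{sec:enriched}.

\begin{Thm}
  Let $\X$ be a presentable, cartesian closed $\infty$-category. The
  following are equivalent:
  \begin{enumerate}[(i)]
  \item the mapping spaces of $\X$ are $1$-types;
  \item $\X$ is presented by a cartesian base $\V$ for which the
    standard model structure on $\VCat$ is monoidal for some tensor
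    product.
  \end{enumerate}
\end{Thm}
\begin{proof}
  That (ii) implies (i) is Corollary~\ref{cor:monoidal}. For the
  converse, it suffices by Proposition~\ref{prop:stacks} to present $\X$
  by a base of the kind considered there.

  Choose a regular cardinal $\kappa$ such that $\X$ is
  $\kappa$-presentable and the subcategory $\X^\kappa$ of
  $\kappa$-compact objects is closed under finite
  limits~\cite[\S5.4.7]{HTT}. Every small $\infty$-category with finite
  limits is the localization of a small fibration
  category~\cite{Szumilo,KS}, and the localization functor preserves
  finite products~\cite[\S7.5]{Cisinski}. So we have an ordinary
  category $\mathbb A$ with finite products, and a localization
  $\mathbb A \to \X^\kappa$ which preserves them.

  Writing $\mathrm P$ for presheaves of spaces, let
  $L \colon \mathrm P(\mathbb A) \to \X$ be the colimit-preserving
  extension of this functor. Its right adjoint is the composite of the
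  fully faithful functors
  $\X \to \mathrm P(\X^\kappa) \to \mathrm P(\mathbb A)$, and by (i) it
  takes values in presheaves of $1$-types. Moreover $L$ preserves finite
  products, since it does so on representables, and products in both
  $\infty$-categories preserve colimits in each variable. Thus $\X$ is
  an accessible localization of the $\infty$-category of presheaves of
  $1$-types on $\mathbb A$, with a reflection that preserves finite
  products. The latter $\infty$-category is presented by the injective
  model structure on $[\mathbb A^\op,\cat{Gpd}]$. So $\X$ is presented
  by a left Bousfield localization of this at a set of maps, whose weak
  equivalences are the maps inverted by $L$; and these are closed under
  finite products, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} D.~Ara, Sur les types d'homotopie mod\'elis\'es par les
  $\infty$-groupo\"{\i}des stricts, \emph{Theory Appl. Categ.} 28
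  (2013), 552--576.

\bibitem{Bergner} J.~E. Bergner, A model category structure on the
  category of simplicial categories, \emph{Trans. Amer. Math. Soc.} 359
  (2007), 2043--2058.

\bibitem{BG15} J.~Bourke and N.~Gurski, A cocategorical obstruction to
  tensor products of Gray-categories, \emph{Theory Appl. Categ.} 30
  (2015), 387--409.

\bibitem{BG17} J.~Bourke and N.~Gurski, The Gray tensor product via
  factorisation, \emph{Appl. Categ. Structures} 25 (2017), 603--624.

\bibitem{BH} R.~Brown and P.~J. Higgins, The classifying space of a
  crossed complex, \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991),
  95--120.

\bibitem{Cisinski} D.-C. Cisinski, \emph{Higher categories and
    homotopical algebra}, Cambridge University Press, 2019.

\bibitem{CM} D.-C. Cisinski and I.~Moerdijk, Dendroidal sets and
  simplicial operads, \emph{J. Topol.} 6 (2013), 705--756.

\bibitem{Crans} S.~E. Crans, A tensor product for Gray-categories,
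  \emph{Theory Appl. Categ.} 5 (1999), 12--69.

\bibitem{EK} S.~Eilenberg and G.~M. Kelly, Closed categories, in
  \emph{Proc. Conf. Categorical Algebra (La Jolla, 1965)}, Springer,
  1966, 421--562.

\bibitem{GLF} R.~Garner and I.~L\'opez Franco, Commutativity,
  \emph{J. Pure Appl. Algebra} 220 (2016), 1707--1751.

\bibitem{GH} D.~Gepner and R.~Haugseng, Enriched $\infty$-categories via
  non-symmetric $\infty$-operads, \emph{Adv. Math.} 279 (2015),
  575--716.

\bibitem{GPS} R.~Gordon, A.~J. Power and R.~Street, Coherence for
  tricategories, \emph{Mem. Amer. Math. Soc.} 117 (1995), no.~558.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge
  University Press, 2002.

\bibitem{Haugseng} R.~Haugseng, Rectification of enriched
  $\infty$-categories, \emph{Algebr. Geom. Topol.} 15 (2015),
  1931--1982.

\bibitem{Hilton} P.~J. Hilton, On the homotopy groups of the union of
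  spheres, \emph{J. London Math. Soc.} 30 (1955), 154--172.

\bibitem{Hinich} V.~Hinich, Dwyer--Kan localization revisited,
  \emph{Homology Homotopy Appl.} 18 (2016), 27--48.

\bibitem{Hirschhorn} P.~S. Hirschhorn, \emph{Model categories and their
    localizations}, American Mathematical Society, 2003.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, American Mathematical
  Society, 1999.

\bibitem{KS} K.~Kapulkin and K.~Szumi{\l}o, Quasicategories of frames of
  cofibration categories, \emph{Appl. Categ. Structures} 25 (2017),
  323--347.

\bibitem{KL} G.~M. Kelly and S.~Lack, $\V$-Cat is locally presentable or
  locally bounded if $\V$ is so, \emph{Theory Appl. Categ.} 8 (2001),
  555--575.

\bibitem{Lack02} S.~Lack, A Quillen model structure for $2$-categories,
  \emph{$K$-Theory} 26 (2002), 171--205.

\bibitem{Lack04} S.~Lack, A Quillen model structure for bicategories,
  \emph{$K$-Theory} 33 (2004), 185--197.

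\bibitem{Lack11} S.~Lack, A Quillen model structure for Gray-categories,
  \emph{J. $K$-Theory} 8 (2011), 183--221.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University
  Press, 2009.

\bibitem{Muro} F.~Muro, Dwyer--Kan homotopy theory of enriched
  categories, \emph{J. Topol.} 8 (2015), 377--413.

\bibitem{Shoikhet} B.~Shoikhet, On the twisted tensor product of small
  dg categories, \emph{J. Noncommut. Geom.} 14 (2020), 789--820.

\bibitem{Simpson} C.~Simpson, Homotopy types of strict $3$-groupoids,
  arXiv:math/9810059.

\bibitem{Szumilo} K.~Szumi{\l}o, Homotopy theory of cocomplete
  quasicategories, \emph{Algebr. Geom. Topol.} 17 (2017), 765--791.

\bibitem{Tabuada} G.~Tabuada, Une structure de cat\'egorie de mod\`eles
  de Quillen sur la cat\'egorie des dg-cat\'egories, \emph{C. R. Math.
    Acad. Sci. Paris} 340 (2005), 15--19.

\bibitem{TabuadaMorita} G.~Tabuada, Invariants additifs de
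  dg-cat\'egories, \emph{Int. Math. Res. Not.} 2005, no.~53, 3309--3339.

\bibitem{Toen} B.~To\"en, The homotopy theory of dg-categories and
  derived Morita theory, \emph{Invent. Math.} 167 (2007), 615--667.

\bibitem{Warren} M.~A. Warren, A characterization of representable
  intervals, \emph{Theory Appl. Categ.} 26 (2012), 204--232.

\end{thebibliography}
\end{document}
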